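\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathbb{I}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\FH}{F_{2,1}^{\rm H}}

\begin{document}

\title[Finite size corrections for the Hammersley model]{Finite size corrections for the Hammersley model from Taylor's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Hammersley model of intensity $z^2$, Forrester and Mays expressed the $z^{-2/3}$ correction to the Tracy--Widom limit law as an operator trace, with a remainder of order $z^{-4/3}$. Earlier derivations of this correction rest on Riemann--Hilbert analysis or on uniform asymptotics of Bessel functions. We give a short proof which quotes no asymptotic result. The distribution and its limit are written as Fredholm determinants on one vertical line, where the kernel is an elementary even function of $z^{-1/3}$, and Taylor's theorem is applied. Two slips in the printed statement are corrected. As a supplement, integration by parts shows that the correction at every order is a combination of derivatives of the limit law with polynomial coefficients.
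\end{abstract}

\maketitle

\section{Introduction}

Once a model is known to obey a limit law of random matrix theory, one wants the size and shape of the error. A basic example comes from combinatorics. Let $N$ be a Poisson variable with mean $z^2$, and let $l^\Box$ be the length of the longest increasing subsequence of a uniform random permutation of $N$ letters. This is the Hammersley model. Baik, Deift and Johansson \cite{BDJ99} proved that for large $z$ the distribution function of $(l^\Box-2z)/z^{1/3}$ tends to
\begin{equation}\label{e:F}
F(t):=E_2^{\rm soft}(0;(t,\infty))=\det(\II-\KK).
\end{equation}
Here $\KK$ is the integral operator on $(t,\infty)$ with the Airy kernel
\begin{equation}\label{e:K}
K(x,y)=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}=\int_0^\infty\Ai(x+r)\Ai(y+r)\,dr .
\end{equation}
It is classical that $F(t)>0$, so that $\II-\KK$ is invertible; see \cite{TW94} for this and for \eqref{e:K}.

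The main result of Forrester and Mays \cite[Prop.~1.1]{FM23} gives the leading correction to this law. It involves the operator $\mathbb L$ on $(t,\infty)$ with kernel
\begin{multline}\label{e:L}
L(x,y)=\frac1{2^{1/3}}\bigg[\frac{\Ai(x)\Ai'(y)+\Ai'(x)\Ai(y)}{5}\\
+\frac{x^2+xy+y^2}{30}\Ai(x)\Ai(y)-\frac{x+y}{30}\Ai'(x)\Ai'(y)\bigg].
\end{multline}

\begin{prop}\label{P1}
Put $\tilde t=([2z+tz^{1/3}]-2z)/z^{1/3}$, where $[\,\cdot\,]$ is the integer part, and fix $t_0\in\mathbb R$. As $z\to\infty$, uniformly for $t\ge t_0$,
\begin{equation}\label{e:main}
\Pr\Big(\frac{l^\Box-2z}{z^{1/3}}\le t\Big)=F(\tilde t)+\frac1{(2z)^{2/3}}\FH(\tilde t)+{\rm O}(z^{-4/3}),
\end{equation}
where
\begin{equation}\label{e:F21}
\FH(t)=-\det(\II-\KK)\,\Tr\big((\II-\KK)^{-1}\mathbb L\big).
\end{equation}
\end{prop}

\begin{remark}
Besides the added uniformity, this differs from the arXiv text of \cite{FM23} in two places. There \eqref{e:L} is printed with an overall minus sign, and $\FH$ in \eqref{e:main} is evaluated at $t$ rather than $\tilde t$. Both changes are necessary, as we show in \S\ref{S3.3}. With the argument $t$, the remainder is ${\rm O}(z^{-1})$ and in general no smaller.
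\end{remark}

There are several earlier treatments. Ferrari and Frings \cite{FF11} obtained the rate $z^{-2/3}$ from contour integrals for the discrete Bessel kernel. The correction itself was first found by Baik and Jenkins \cite[Th.~1.3]{BJ13}, using Riemann--Hilbert analysis, in the form \eqref{e:BJ} below and with remainder ${\rm O}(z^{-1})$. The proof in \cite{FM23} follows \cite{BF03} in identifying the probability with a hard edge gap probability. It then inserts the transition region expansions of $J_\nu$ and $J'_\nu$ into the Bessel kernel. Bornemann \cite{Bo24} supplied the estimates which that route needs, namely a uniform and differentiable version of Olver's expansion and a lifting of kernel bounds to trace norm, and he computed higher terms. A restriction on the number of terms was removed by Yao and Zhang \cite{YZ23}, again by Riemann--Hilbert analysis.

We need none of this asymptotic theory, nor the limit law. In place of the hard edge identity we start from the exact formula
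\begin{equation}\label{e:BOO}
\Pr(l^\Box\le l)=\det(\II-\mathbb H^2),\qquad \mathbb H=\big[J_{l+j+k+1}(2z)\big]_{j,k\ge0},
\end{equation}
valid for all $z>0$ and integers $l\ge0$, with $\mathbb H$ acting on $\ell^2(\mathbb Z_{\ge0})$. It is due to Borodin, Okounkov and Olshanski \cite{BOO00} and to Johansson \cite{Jo01}; $\mathbb H^2$ is the discrete Bessel kernel restricted to $\{l,l+1,\dots\}$. In \S\ref{S2} we move both \eqref{e:BOO} and \eqref{e:F} to the line ${\rm Re}\,u=1$. The kernel there is elementary, has Gaussian decay, and has a denominator of modulus at least $2$. Taylor's theorem applies directly, and the first correction is the transform of \eqref{e:L}.

Moving a determinant to a contour by $\det(\II-XY)=\det(\II-YX)$ is a standard device in the study of growth models; see e.g.~\cite{TW09}. Hilbert--Schmidt estimates for \eqref{e:BOO}, using circles of radius near $1$ and vertical contours, also occur in recent work of Xia \cite{Xi26} on log-concavity. Our observation is that these tools alone give Proposition \ref{P1}, including the kernel $L$.

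The proof of Proposition \ref{P1} is complete at the end of \S\ref{S2}. In \S\ref{S3} we use the same kernel to prove the following supplement.

\begin{prop}\label{P2}
There are polynomials $a_{j,r}\in\mathbb Q[t]$ such that for each $p\ge1$, as $z\to\infty$ and uniformly for $t\ge t_0$,
\begin{equation}\label{e:all}
\Pr\Big(\frac{l^\Box-2z}{z^{1/3}}\le t\Big)=F(\tilde t)+\sum_{j=1}^p\frac{f_j(\tilde t)}{z^{2j/3}}+{\rm O}(z^{-2(p+1)/3}),
\qquad f_j=\sum_{r=1}^{2j}a_{j,r}F^{(r)}.
\end{equation}
At first order,
\begin{equation}\label{e:BJ}
\FH(t)=2^{2/3}f_1(t)=-\frac{2^{2/3}}{10}\Big(F''(t)+\frac{t^2}6F'(t)\Big).
\end{equation}
\end{prop}

The existence of an expansion to all orders is known from \cite{Bo24,YZ23}. The stated form of the coefficients was found in \cite{Bo24} by computer algebra up to $j=10$, and conjectured there in general. We do not know of an earlier proof for all $j$.

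\section{Large $z$ expansion of $\Pr(l^\Box\le l)$}\label{S2}

Both sides of \eqref{e:main} and \eqref{e:all} depend on $t$ only through $\tilde t$, and $\tilde t\ge t-1$ for $z\ge1$. After lowering $t_0$ by $1$, we may therefore assume that
\begin{equation}\label{e:scale}
\eps:=z^{-1/3}\le1,\qquad l=2z+tz^{1/3}\in\mathbb Z_{\ge0},\qquad t=\tilde t\ge t_0 .
\end{equation}
All constants below are independent of $\eps$ and $t$.

We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and put $\Phi(X)=\det(\II-X^2)$. The following facts are standard \cite[Chs.~3 and 5]{Si05}. For Hilbert--Schmidt operators, $\det(\II-XY)=\det(\II-YX)$ and $\Tr XY=\Tr YX$. The function $\Phi$ is holomorphic on the Hilbert--Schmidt class and $|\Phi(X)|\le\exp\|X\|_2^2$, so by Cauchy's estimate it is Lipschitz on bounded sets. Finally, if $\Phi(X)\ne0$ then $\II-X^2$ is invertible and
\begin{equation}\label{e:Jacobi}
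\frac d{d\lambda}\Phi(X+\lambda Y)\Big|_{\lambda=0}=-2\,\Phi(X)\,\Tr\big((\II-X^2)^{-1}XY\big).
\end{equation}

\subsection{Fredholm determinants on a common contour}

Give the line $\Gamma=1+i\mathbb R$ the positive measure $d\mu(u)=du/(2\pi i)$. Let $\Gamma_\eps$ be the segment of $\Gamma$ with $|{\rm Im}\,u|\le\pi/\eps$, and let $\Gamma_0=\Gamma$. Define
\begin{align}
\psi_\eps(u)&=\frac{2(\sinh\eps u-\eps u)}{\eps^3}-tu=\frac{u^3}3-tu+\eps^2\frac{u^5}{60}+\cdots,\label{e:psi}\\
\sigma_\eps(w)&=\frac2\eps\sinh\frac{\eps w}2=w+\eps^2\frac{w^3}{24}+\cdots,\label{e:sigma}
\end{align}
where the series give the values at $\eps=0$, and
\begin{equation}\label{e:m}
m_\eps(u,v)=\frac{e^{(\psi_\eps(u)+\psi_\eps(v))/2}}{\sigma_\eps(u+v)}.
\end{equation}
Let $\MM_\eps$ be the operator on $L^2(\Gamma,\mu)$ whose kernel is $m_\eps$ on $\Gamma_\eps\times\Gamma_\eps$ and zero elsewhere.

\begin{prop}\label{P3}
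We have $\Pr(l^\Box\le l)=\Phi(\MM_\eps)$ and $F(t)=\Phi(\MM_0)$.
\end{prop}

\begin{proof}
Recall the integrals
\begin{equation}\label{e:int}
J_n(2z)=\oint e^{z(w-1/w)}w^{-n}\frac{dw}{2\pi iw},\qquad \Ai(x)=\int_\Gamma e^{u^3/3-xu}\,d\mu(u).
\end{equation}
In the first put $w=e^{\eps u}$ with $u\in\Gamma_\eps$. Since $z=\eps^{-3}$ and $l\eps=2\eps^{-2}+t$, this gives
\[
J_{l+j+k+1}(2z)=\eps\int_{\Gamma_\eps}e^{\psi_\eps(u)-\eps(j+k+1)u}\,d\mu(u).
\]
Define $\bS_\eps:L^2(\Gamma)\to\ell^2(\mathbb Z_{\ge0})$ and $\bS:L^2(\Gamma)\to L^2(t,\infty)$ by the kernels
\[
S_\eps(j,u)=\sqrt\eps\,e^{\psi_\eps(u)/2-\eps(j+1/2)u}\chi_{\Gamma_\eps}(u),\qquad
S(x,u)=e^{\psi_0(u)/2-(x-t)u}.
\]
Both are Hilbert--Schmidt, because ${\rm Re}\,u=1$, $\Gamma_\eps$ is compact, and ${\rm Re}\,\psi_0(1+ia)=\frac13-t-a^2$.

Let $T$ denote the transpose, without complex conjugation. We have just seen that $\bS_\eps\bS_\eps^T=\mathbb H$. Likewise $\bS\bS^T$ has kernel $\Ai(x+y-t)$, so $(\bS\bS^T)^2=\KK$ by \eqref{e:K}. For the products in the other order, the evaluations
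\[
\eps\sum_{j\ge0}e^{-\eps(j+1/2)(u+v)}=\frac1{\sigma_\eps(u+v)},\qquad
\int_t^\infty e^{-(x-t)(u+v)}\,dx=\frac1{u+v}
\]
show that $\bS_\eps^T\bS_\eps=\MM_\eps$ and $\bS^T\bS=\MM_0$. As $\Phi(XY)=\Phi(YX)$, the claims follow from \eqref{e:BOO} and \eqref{e:F}.
\end{proof}

\subsection{Taylor expansion of the kernel}

For fixed $u,v\in\Gamma$, the kernel \eqref{e:m} is a smooth even function of $\eps\in\mathbb R$. Let $b_j(u,v)$ be the coefficient of $\eps^{2j}$ in its Taylor series, and let $\BB_j$ be the operator on $L^2(\Gamma)$ with kernel $b_j$. Thus $\BB_0=\MM_0$, and by \eqref{e:psi} and \eqref{e:sigma}
\begin{equation}\label{e:b1}
b_1(u,v)=e^{(\psi_0(u)+\psi_0(v))/2}\Big(\frac{u^5+v^5}{120(u+v)}-\frac{u+v}{24}\Big).
\end{equation}
The next result is the only estimate required. For Proposition \ref{P1} the case $p=1$ suffices.

\begin{prop}\label{P4}
For each $p\ge0$ we have $\|\BB_p\|_2={\rm O}(1)$ and
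\[
\Big\|\MM_\eps-\sum_{j=0}^p\eps^{2j}\BB_j\Big\|_2={\rm O}(\eps^{2p+2}).
\]
\end{prop}

\begin{proof}
Let $0<\delta\le1$, and let $u=1+i\alpha$ and $v=1+i\beta$ lie in $\Gamma_\delta$. Since $1-\cos\theta\ge2\theta^2/\pi^2$ for $|\theta|\le\pi$,
\[
{\rm Re}\,\psi_\delta(u)=\frac{2(\sinh\delta-\delta)}{\delta^3}-t-\frac{2\sinh\delta}{\delta^3}(1-\cos\delta\alpha)\le1-t_0-\frac{4\alpha^2}{\pi^2}.
\]
Since $|\sinh(\delta+i\theta)|\ge\sinh\delta\ge\delta$ for real $\theta$, we also have $|\sigma_\delta(u+v)|\ge2$. Next write
\[
\psi_\delta(u)=u^3\int_0^1(1-r)^2\cosh(\delta ur)\,dr-tu,\qquad
\sigma_\delta(u+v)=(u+v)\int_0^1\cosh\frac{\delta(u+v)r}2\,dr .
\]
The arguments of $\cosh$ have real part in $[0,1]$. So each $\delta$-derivative of positive order of these two functions is bounded by a polynomial in $|\alpha|,|\beta|$ which is independent of $\delta$ and $t$. Hence $|\partial_\delta^km_\delta|$ is at most such a polynomial times $e^{-2(\alpha^2+\beta^2)/\pi^2}$. As $\pi^2<10$, we obtain for each $k\ge0$
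\begin{equation}\label{e:bound}
|\partial_\delta^km_\delta(u,v)|\le C_k\,e^{-(\alpha^2+\beta^2)/5},\qquad 0\le\delta\le1,\quad u,v\in\Gamma_\delta .
\end{equation}
The case $\delta=0$ follows by continuity, and it bounds each $b_j$ on all of $\Gamma\times\Gamma$.

If $u,v\in\Gamma_\eps$, then \eqref{e:bound} holds for all $\delta\in[0,\eps]$. By Taylor's theorem
\[
\Big|m_\eps(u,v)-\sum_{j=0}^p\eps^{2j}b_j(u,v)\Big|\le C_{2p+2}\,\eps^{2p+2}e^{-(\alpha^2+\beta^2)/5}.
\]
Outside $\Gamma_\eps\times\Gamma_\eps$ the kernel of $\MM_\eps$ vanishes and $\alpha^2+\beta^2>\pi^2/\eps^2$. On that set each $b_j$ has $L^2$ norm ${\rm O}(e^{-\pi^2/(5\eps^2)})$, which is ${\rm O}(\eps^{2p+2})$.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}

Put $\phi_p(\lambda)=\Phi(\BB_0+\lambda\BB_1+\cdots+\lambda^p\BB_p)$. This function is entire, and it is bounded on $|\lambda|\le2$ uniformly in $t\ge t_0$. Let $f_j(t)$ be its coefficient of $\lambda^j$, which is the same for all $p\ge j$. Propositions \ref{P3} and \ref{P4}, the Lipschitz property of $\Phi$ and Cauchy's estimate give
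\begin{equation}\label{e:exp}
\Pr(l^\Box\le l)=\phi_p(\eps^2)+{\rm O}(\eps^{2p+2})=F(t)+\sum_{j=1}^p\eps^{2j}f_j(t)+{\rm O}(\eps^{2p+2}).
\end{equation}

It remains to compute $f_1$. From $\MM_0=\bS^T\bS$ and $\KK=(\bS\bS^T)^2$ we have $(\II-\MM_0^2)\bS^T=\bS^T(\II-\KK)$, and so $(\II-\MM_0^2)^{-1}\MM_0=\bS^T(\II-\KK)^{-1}\bS$. By \eqref{e:Jacobi} and cyclicity of the trace,
\begin{equation}\label{e:f1}
f_1(t)=-F(t)\,\Tr\big((\II-\KK)^{-1}\,2\bS\BB_1\bS^T\big).
\end{equation}
According to \eqref{e:b1}, the kernel of $2\bS\BB_1\bS^T$ is
\begin{equation}\label{e:dbl}
\int_\Gamma\int_\Gamma e^{u^3/3-xu}e^{v^3/3-yv}\Big(\frac{u^4-u^3v+u^2v^2-uv^3+v^4}{60}-\frac{u+v}{12}\Big)d\mu(u)\,d\mu(v).
\end{equation}
By \eqref{e:int}, the monomial $u^jv^k$ integrates to $(-1)^{j+k}\Ai^{(j)}(x)\Ai^{(k)}(y)$. Thus $-(u+v)$ gives
\[
D(x,y):=\Ai(x)\Ai'(y)+\Ai'(x)\Ai(y).
\]
Using $\Ai''=x\Ai$, $\Ai'''=\Ai+x\Ai'$ and $\Ai^{(4)}=x^2\Ai+2\Ai'$, the quartic numerator gives
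\[
D(x,y)+(x^2+xy+y^2)\Ai(x)\Ai(y)-(x+y)\Ai'(x)\Ai'(y).
\]
Since $\frac1{60}+\frac1{12}=\frac1{10}$, the kernel \eqref{e:dbl} equals $2^{-2/3}L(x,y)$. Hence $f_1=2^{-2/3}\FH$, and \eqref{e:exp} with $p=1$ is \eqref{e:main}. \hfill$\Box$

\section{The coefficients $f_j(t)$ in terms of derivatives of $F(t)$}\label{S3}

\subsection{A two-component log-gas form}

Let $X$ be Hilbert--Schmidt on $L^2(\Gamma)$ with a symmetric kernel. Its exterior power $\wedge^nX$ has kernel $\det[X(u_i,v_j)]/n!$, so
\begin{equation}\label{e:series}
\Phi(X)=\sum_{n\ge0}(-1)^n\Tr(\wedge^nX)^2=\sum_{n\ge0}\frac{(-1)^n}{(n!)^2}\int_{\Gamma^{2n}}\big(\det[X(u_i,v_j)]_{i,j=1}^n\big)^2\,d\mu^{\otimes2n}.
\end{equation}
The $n$-th term has modulus at most $\|X\|_2^{2n}/n!$ \cite[Ch.~3]{Si05}. The series for $\phi_p(\lambda)$ therefore converges locally uniformly in $\lambda$, and its coefficients can be extracted term by term. So $f_j$ is obtained from \eqref{e:series} by taking as integrand the coefficient of $\eps^{2j}$ in the Taylor series of
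\[
W_{n,\eps}:=\big(\det[m_\eps(u_i,v_k)]_{i,k=1}^n\big)^2.
\]

Put $(w_1,\dots,w_{2n})=(u_1,\dots,u_n,-v_1,\dots,-v_n)$. Give the first $n$ points the charge $e_a=1$ and the others the charge $e_a=-1$. Let $P_k=\sum_ae_aw_a^k$, so that $P_0=0$. Cauchy's determinant, in the variables $e^{\eps w_a}$ (or $w_a$ if $\eps=0$), and the oddness of $\psi_\eps$ give
\begin{equation}\label{e:gas}
W_{n,\eps}=\exp\Big(\sum_ae_a\psi_\eps(w_a)\Big)\prod_{a<b}\sigma_\eps(w_a-w_b)^{2e_ae_b}.
\end{equation}
Write $\log(\sigma_\eps(w)/w)=\sum_{k\ge1}c_k(\eps w)^{2k}$. The $c_k$ are rational, with $c_1=\frac1{24}$ and $c_2=-\frac1{2880}$. For fixed $w_a$ and small $\eps$, the binomial theorem turns \eqref{e:gas} into
\begin{align}
W_{n,\eps}&=W_{n,0}\exp\sum_{k\ge1}\eps^{2k}\bigg(\frac{2P_{2k+3}}{(2k+3)!}+c_k\sum_{i=1}^{2k-1}(-1)^i\binom{2k}iP_iP_{2k-i}\bigg)\label{e:ratio}\\
&=:W_{n,0}\big(1+\eps^2G_1+\eps^4G_2+\cdots\big).\nonumber
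\end{align}
Each $G_j$ is a polynomial in $P_1,P_2,\dots$ with rational coefficients and no constant term, and it does not depend on $n$. In particular $G_1=P_5/60-P_1^2/12$.

For any polynomial $G$ in $P_1,P_2,\dots$ define
\[
\langle G\rangle=\sum_{n\ge0}\frac{(-1)^n}{(n!)^2}\int_{\Gamma^{2n}}G\,W_{n,0}\,d\mu^{\otimes2n},
\]
where all $P_k$ vanish in the term $n=0$. Hadamard's inequality gives $|W_{n,0}|\le n^nC^n\prod_ae^{-({\rm Im}\,w_a)^2}$, and $|P_k|\le\prod_a(1+|w_a|^k)$. So the series converges absolutely, and locally uniformly in $t$. As $\langle1\rangle=F$ and $\partial_tW_{n,0}=-P_1W_{n,0}$, we have
\begin{equation}\label{e:avg}
f_j=\langle G_j\rangle,\qquad \langle P_1^r\rangle=(-1)^rF^{(r)}.
\end{equation}

\subsection{Proof of Proposition \ref{P2}}

The expansion is \eqref{e:exp}, so only the form of the $f_j$ is in question. We use loop equations, also called Virasoro constraints; such constraints were applied to the Airy determinant in \cite{ASM95}. By \eqref{e:gas},
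\[
W_{n,0}=e^{P_3/3-tP_1}\prod_{a<b}(w_a-w_b)^{2e_ae_b}.
\]
Hence for each integer $k\ge0$
\[
\sum_a\frac\partial{\partial w_a}\big(w_a^kW_{n,0}\big)=\Big(P_{k+2}-tP_k+\sum_{a\ne b}e_ae_b\frac{w_a^k-w_b^k}{w_a-w_b}+\sum_akw_a^{k-1}\Big)W_{n,0}.
\]
Since $e_a^2=1$, the last sum supplies the terms $a=b$ of the one before it. Together they equal $\sum_{i=0}^{k-1}P_iP_{k-1-i}$. Also $\sum_aw_a^k\,\partial P_m/\partial w_a=mP_{m+k-1}$. On the contours $W_{n,0}$ is smooth and has Gaussian decay, so $\sum_a\partial_{w_a}(w_a^kGW_{n,0})$ integrates to zero. This gives
\begin{equation}\label{e:loop}
\langle P_{k+2}G\rangle=t\langle P_kG\rangle-\sum_{i=0}^{k-1}\langle P_iP_{k-1-i}G\rangle-\sum_{m\ge1}m\Big\langle P_{m+k-1}\frac{\partial G}{\partial P_m}\Big\rangle,\qquad k\ge0 .
\end{equation}

Taking $G=1$ and $k=1,3$ gives $\langle P_3\rangle=-tF'$ and $\langle P_5\rangle=-t^2F'-F''$. Therefore
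\[
f_1=\frac{\langle P_5\rangle}{60}-\frac{\langle P_1^2\rangle}{12}=-\frac{t^2}{60}F'-\frac1{10}F'',
\]
which is \eqref{e:BJ}.

In general, a monomial which is not a power of $P_1$ has the form $P_{k+2}G$ with $k\ge0$. Every nonzero monomial on the right of \eqref{e:loop} is then nonconstant and has a smaller sum of indices. Repeated use of \eqref{e:loop} thus writes $\langle G_j\rangle$ as a combination of the $\langle P_1^r\rangle$, $r\ge1$, with coefficients in $\mathbb Q[t]$.

To bound $r$, give $P_m$ the weight $m+3$. No step of the reduction increases the weight. The coefficient of $\eps^{2k}$ in the exponent of \eqref{e:ratio} has weight $2k+6\le8k$, so the monomials of $G_j$ have weight at most $8j$. Since $P_1^r$ has weight $4r$, only $r\le2j$ can occur. By \eqref{e:avg} the proof is complete. \hfill$\Box$

\subsection{Comparison with earlier formulas}\label{S3.3}

We first account for the two changes to the statement in \cite{FM23}. Formula \eqref{e:BJ} is that of \cite{BJ13}, and it is also quoted in \cite[\S2.2]{FM23}. It shows that $\FH$ is smooth. It also shows that $\FH$ is not identically zero, since no probability density on $\mathbb R$ is proportional to $e^{-t^3/18}$. So the sign in \eqref{e:L} cannot be reversed. This sign is also the one for which $L(r,r)$ matches the boundary condition in \cite[Prop.~2.1]{FM23}.

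Next fix $t$, and let $\theta(z)$ be the fractional part of $2z+tz^{1/3}$. Then $\tilde t=t-\theta(z)z^{-1/3}$, and \eqref{e:main} becomes
\[
\Pr\Big(\frac{l^\Box-2z}{z^{1/3}}\le t\Big)=F(\tilde t)+\frac{\FH(t)}{(2z)^{2/3}}-\frac{\theta(z)}{2^{2/3}z}\,\frac{d\FH(t)}{dt}+{\rm O}(z^{-4/3}).
\]
The function $\theta(z)$ takes every value in $[0,1)$ for arbitrarily large $z$. Hence the third term can be absorbed in the remainder precisely when $t$ is a critical point of $\FH$. This function is not constant, because by \eqref{e:F21} it tends to zero as $t\to\infty$. The effect of the integer part on the remainder was pointed out earlier in \cite{Bo24}.

Finally, the second order provides a check on the method. From \eqref{e:ratio},
\[
G_2=\frac12\Big(\frac{P_5}{60}-\frac{P_1^2}{12}\Big)^2+\frac{P_7}{2520}+\frac{P_1P_3}{360}-\frac{P_2^2}{480},
\]
and reduction by \eqref{e:loop} gives
\[
f_2=\Big(\frac1{350}+\frac{2t^3}{1575}\Big)F'+\Big(\frac{11t}{1050}+\frac{t^4}{7200}\Big)F''+\frac{t^2}{600}F'''+\frac1{200}F^{(4)}.
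\]
This agrees with the coefficient obtained in \cite{Bo24} from the hard to soft edge transition.

\end{document}
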